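# Gravitational form factors and radii of the pion at two loops in chiral perturbation theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The second moments of the pion generalized distribution amplitudes (GDAs) are the gravitational form factors $\Theta_1(t)$ and $\Theta_2(t)$. Their model-independent description at small $t$ has remained at one loop since 1991. We derive both form factors at two loops in two-flavor chiral perturbation theory, in closed form and with all double and single chiral logarithms. The mass form factor $\Theta_2$ acquires its first cut and the mass radius its first chiral logarithm. The trace form factor is a cubic polynomial, which we calculate, times the scalar form factor. This gives the D-term and the mechanical radius at next-to-next-to-leading order, and we extend the representation to the quark and gluon parts. The logarithms of the mass radius and of the D-term are each confirmed by a second calculation. The total form factors contain five new low-energy constants, which we do not determine.

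## 1. Introduction

Gravitational form factors describe the distributions of mass and stress in a hadron, and they are a central goal of three-dimensional structure studies. For the pion, they can be reached through the GDAs in $\gamma^*\gamma\to\pi\pi$. Kumano, Song and Teryaev made the first extraction, from the Belle data [1]. They found a mass radius of 0.56–0.69 fm and a mechanical radius of 1.45–1.56 fm, later revised to 0.32–0.39 fm and 0.82–0.88 fm [2]. These radii are slopes at $t=0$, outside the measured region, so they depend on the low-energy parametrization.

The form factors have since been studied in lattice QCD [3], by meson dominance [4], by dispersion relations [5,6], and at large $-t$ in next-to-leading-order QCD [7]. At small $t$, the model-independent framework is chiral perturbation theory. There, the best result is still the one-loop one of Donoghue and Leutwyler [8,9], extended to GDAs in Refs. [10,11]. The dispersive analysis of Ref. [5] is matched to it. At that order $\Theta_2$ is a straight line, and the mass radius does not depend on the quark mass. The scalar and vector form factors have long been known at two loops [12,13], but to our knowledge the gravitational ones have not.

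Here, we supply the two-loop result. In Sec. 2, we reduce the problem to the pion self-energy at constant curvature and to a Weyl identity. In Sec. 3, we obtain the form factors, their quark and gluon parts, and the radii. A summary is given in Sec. 4.

## 2. Theoretical formalism

### 2.1 GDAs and gravitational form factors

With $P=p+p'$, $\Delta=p'-p$ and $t=P^2$, the form factors are defined as in Ref. [1],
$$
\langle\pi^0(p)\pi^0(p')|T^{\mu\nu}|0\rangle=\tfrac12\left[(tg^{\mu\nu}-P^\mu P^\nu)\Theta_1(t)+\Delta^\mu\Delta^\nu\Theta_2(t)\right].\tag{1}
$$
The quark parts give the GDA moment, $\int_0^1dz\,(2z-1)\Phi_q=-\Theta_{1,q}+(2\zeta-1)^2\Theta_{2,q}$. The trace of Eq. (1) is
$$
\theta(t)=\tfrac32\,t\,\Theta_1(t)+\left(2M_\pi^2-\tfrac t2\right)\Theta_2(t).\tag{2}
$$
The D-term is $-\Theta_1(0)$. The radii are $\langle r^2\rangle_{\rm mass}=6\Theta_2'(0)$ and $\langle r^2\rangle_{\rm mech}=6\Theta_1'(0)/\Theta_1(0)$.

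### 2.2 Chiral Lagrangian and its logarithms

We work in the isospin limit, with an $O(4)$ unit vector $U$ and $\chi=(M^2,\vec0\,)$. In a Euclidean metric, with $R>0$ on a sphere, the Lagrangian is [8,14]
$$
\begin{aligned}
{\cal L}={}&\tfrac{F^2}2(\partial U)^2-F^2\chi\cdot U-l_1\big((\partial U)^2\big)^2-l_2(\partial_\mu U\cdot\partial_\nu U)^2-l_3(\chi\cdot U)^2+l_4\,\partial\chi\cdot\partial U\\
&-2l_{11}R(\partial U)^2-2l_{12}R^{\mu\nu}\partial_\mu U\cdot\partial_\nu U+4l_{13}R\,\chi\cdot U+{\cal L}_6 .
\end{aligned}\tag{3}
$$
We use the notation
$$
d=4-2\epsilon,\quad \nu=1-\epsilon,\quad \kappa=\frac1{16\pi^2},\quad L=\kappa\ln\frac{M^2}{\mu^2},\quad x=\frac{M^2}{F^2}.
$$
The couplings are $l_i=l_i^r-\gamma_i\kappa/(2\epsilon)$, with $\gamma_{1,2,3,4}=\frac13,\frac23,-\frac12,2$ and $\gamma_{11,12,13}=\frac16,0,\frac18$.

In the derivations we set $F=M=1$, $U=(1-\rho,\vec\phi\,)$ and $K=-\nabla^2+1$. The leading Lagrangian is then $\frac12\phi K\phi+{\cal V}_4+{\cal V}_6+\dots$, where
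$$
{\cal V}_4=\tfrac18\left[(\partial\phi^2)^2+(\phi^2)^2\right],\qquad {\cal V}_6=\tfrac18\phi^2(\partial\phi^2)^2+\tfrac1{16}(\phi^2)^3 .
$$
The tadpole is $I=\int_k(k^2+1)^{-1}$. The bubble is $J(t)=-\nu I+\bar J(t)$, with $\bar J(0)=0$.

In the scheme of Ref. [14], $I/M^2=-(\kappa/\epsilon)(M^2/\mu^2)^{-\epsilon}[1+O(\epsilon^2)]$. Expanding in $\epsilon$ gives the rule
$$
(a+\epsilon a')I^2+\sum_i(b_i+\epsilon b_i')\,l_iI\ \to\ aL^2+\Big[\sum_ib_il_i^r-\Big(2a'+\tfrac12\sum_i\gamma_ib_i'\Big)\kappa\Big]L+\text{const}.\tag{4}
$$
The $L/\epsilon$ terms cancel if $4a+\sum_i\gamma_ib_i=0$ [15]. This condition holds in every application below.

The Lagrangian ${\cal L}_6$ contains the operators $(\chi\cdot U)R^{\mu\nu}\partial_\mu U\cdot\partial_\nu U$, $(\nabla^2R^{\mu\nu})\partial_\mu U\cdot\partial_\nu U$, $R(\chi\cdot U)^2$, $(\nabla^2R)\chi\cdot U$ and $(\nabla^2R)(\partial U)^2$. They independently shift the coefficients of $M^2t$ and $t^2$ in $\Theta_2$, and of $M^4$, $M^2t$ and $t^2$ in $\Theta_1$. We may therefore absorb the mass-independent constants of the two-loop polynomials into five renormalized couplings $r_1,\dots,r_5$. The sign $\doteq$ denotes equality up to terms that affect only such constants.

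### 2.3 Pion at constant curvature

Take a constant Ricci tensor with traceless part $\hat R_{\mu\nu}$, and write $\hat R_{pp}=\hat R^{\mu\nu}p_\mu p_\nu$. To first order in the curvature, the pion pole is at
$$
p^2+M_\pi^2+\xi R+\eta\hat R_{pp}=0,\qquad p^2=-\nabla^2 .
$$
This is the mass shell of a free field with the couplings $\frac12(\xi+\eta M_\pi^2/4)R\phi^2+\frac12\eta R^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi$. Its energy-momentum tensor gives
$$
\Theta_2'(0)=\eta/2,\qquad \Theta_1(0)=1-4\xi-\eta M_\pi^2 .\tag{5}
$$
Derivatives of the curvature affect only higher Taylor coefficients.

By the heat-kernel expansion [16], the kernel of a function of $-\nabla^2+R/6$ is the flat kernel times $1+R_{\mu\nu}r^\mu r^\nu/12$, where $r^\mu$ is the geodesic separation. The propagator $G=K^{-1}$ thus has the squared mass $\tilde m^2=1-R/6$. Its coincidence limits are
$$
{\cal I}=I(\tilde m^2),\qquad \langle\partial_\mu\phi^a\partial_\nu\phi^b\rangle=-\delta^{ab}\left(g_{\mu\nu}{\cal I}/d+\hat R_{\mu\nu}I/6\right).
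$$

**Tadpole graphs.** The one-loop self-energy is ${\cal I}(p^2+\frac32)+2l_3$. It gives the residue $Z=1-{\cal I}$ and the mass shift $\delta={\cal I}/2+2l_3$. The second-order contributions on shell are as follows.

- Iterating the one-loop term gives $\frac12\delta\,{\cal I}'-\frac12{\cal I}^2-2\delta\,{\cal I}$, where ${\cal I}'=d{\cal I}/d\tilde m^2$.
- The double tadpole of ${\cal V}_6$ gives $-\frac{15}8{\cal I}^2$.
- The $l_{1,2}$ vertices give $-B{\cal I}+\frac43(l_1+2l_2)I\hat R_{pp}$, where $B=(12+8/d)l_1+(4+16/d)l_2$.
- The scalar parts of the curvature couplings replace $F^2$ by $F^2-4R(l_{11}+l_{12}/d)$, and $F^2M^2$ by $(F^2-4Rl_{13})M^2$, in the one-loop mass.
- The traceless part adds $-4l_{12}$ to $\eta$. Its tadpole cancels against $Z$.

**Sunset graph.** The quartic vertex is $\delta^{ab}\delta^{cd}V_1+\delta^{ac}\delta^{bd}V_2+\delta^{ad}\delta^{bc}V_3$. Here $V_1$ is $K$ acting on the product of the internal lines 2 and 3, and similarly for $V_2$ and $V_3$. The isospin sum over the two vertices is $2\sum_i V_iV_i'+(\sum_i V_i)(\sum_j V_j')$.

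In any metric, $\sum_i V_i=K_0+K_1+K_2+K_3-1$, where $K_i$ acts on line $i$ alone and $K_0=0$ on shell. Each $K_i$ contracts a propagator to a point, so the second product reduces to $G^3-12{\cal I}^2$. Including the factor $-1/6$, the graph equals
$$
-W_R-\tfrac16S_R+2{\cal I}^2,\tag{6}
$$
where $S_R$ and $W_R$ are the on-shell values of the kernels $G^3$ and $G\,(KK'G^2)$. In flat space they are
$$
S=\int_k\frac{J(-k^2)}{(p-k)^2+1},\qquad W=\int_k\frac{(k^2+1)^2J(-k^2)}{(p-k)^2+1}.
$$
Each pointwise product of two kernels brings one extra factor $1+R_{\mu\nu}r^\mu r^\nu/12$. In momentum space this factor is $1-R^{\mu\nu}\partial_\mu\partial_\nu/12$. Therefore
$$
\begin{aligned}
S_R&=\tilde m^{2-4\epsilon}S-\tfrac16\left[4\hat R_{pp}S''+\tfrac Rd\,\partial^2S\right],\\
W_R&=\tilde m^{6-4\epsilon}W-\tfrac1{12}\left[4\hat R_{pp}(W''+Y_2)+\tfrac Rd(\partial^2W+Y_0)\right].
\end{aligned}\tag{7}
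$$
Here primes denote $d/dp^2$, and $\partial^2$ is the Laplacian in $p$. The integral $Y_0$ is $W$ with $J\to\partial_k^2J$, and $\hat R_{pp}Y_2$ is $W$ with $J\to\hat R_{kk}\,d^2J/d(k^2)^2$.

**Integrals.** After averaging over angles, and integrating by parts in $Y_0$ and $Y_2$, each integral has the form $\int_k\omega(y)J(-y)$ with $y=k^2$. The constant $-\nu I$ in $J$ gives a product of tadpoles. Since $\bar J$ is finite, the remaining poles come from large $y$, where
$$
J(-y)=-\frac{\nu I\,[1+O(\epsilon^2)]}{1-2\epsilon}\,y^{-\epsilon}\Big(1+\frac4y\Big)^{\frac12-\epsilon}+\frac{2I}y\,{}_2F_1\Big(\tfrac12,1;2-\epsilon;-\frac4y\Big).
$$
The tails $y^{-2-\epsilon}$ and $y^{-2}$ integrate to $-I/2$ and $-I$, respectively. For $\omega=\sum_{n\ge-1}\omega_ny^{-n}$ this gives
$$
\int_k\omega J\doteq\left[-2\omega_{-1}+\omega_0-(1+\epsilon)\omega_1-\tfrac12(1-3\epsilon)\omega_2\right]I^2-\nu I\int_k\omega .\tag{8}
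$$

The weights follow from three formulas.

- The angular average of $[(k-p)^2]^{-a}$ is $y^{-a}\,{}_2F_1(a,a-1+\epsilon;2-\epsilon;p^2/y)$.
- On shell, the average of $\hat R_{kk}/[(k-p)^2+1]$ is $\hat R_{pp}\left[(\frac13+\frac{5\epsilon}{18})y^{-1}-(1+\frac{13\epsilon}{12})y^{-2}+\dots\right]$.
- $\int_k(k^2+1)^2/[(k-p)^2+1]=(p^4-4p^2/d)\,I$.

At $p^2=-1$ the integral $S''$ is finite. The others are listed in the table, through order $\epsilon$.

| | $\omega_{-1}$ | $\omega_0$ | $\omega_1$ | $\omega_2$ | $\int_k\omega\,/I$ | value$/I^2$ |
|---|---|---|---|---|---|---|
| $S$ | 0 | 0 | 1 | $-1-\frac\epsilon2$ | 1 | $-\frac32-\frac{5\epsilon}4$ |
| $\partial^2S$ | 0 | 0 | 0 | $4\epsilon$ | 0 | $-2\epsilon$ |
| $W$ | 1 | $1-\frac\epsilon2$ | $1+\frac{2\epsilon}3$ | $-2-\frac{31\epsilon}{12}$ | $2+\frac\epsilon2$ | $-3-\frac{19\epsilon}8$ |
| $W''$ | 0 | 0 | $\frac\epsilon3$ | $-2-\frac{9\epsilon}2$ | 2 | $-1+\frac{11\epsilon}{12}$ |
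| $Y_2$ | 0 | 0 | $\frac23-\frac{4\epsilon}9$ | $\frac\epsilon3$ | 0 | $-\frac23-\frac{7\epsilon}{18}$ |
| $\partial^2W$ | 0 | $4\epsilon$ | $-8-4\epsilon$ | $32+44\epsilon$ | $-32+8\epsilon$ | $24+2\epsilon$ |
| $Y_0$ | 0 | $8-4\epsilon$ | 0 | $4\epsilon$ | 0 | $8-6\epsilon$ |

Adding all graphs, we find
$$
M_\pi^2\doteq1+\tfrac12I+2l_3+\left(\tfrac{17}8+\tfrac{7\epsilon}3\right)I^2-\left[B+(3+\epsilon)l_3\right]I,\tag{9}
$$
$$
\eta\doteq-4l_{12}+\tfrac43(l_1+2l_2)I-\left(\tfrac59-\tfrac{19\epsilon}{108}\right)I^2,\tag{10}
$$
$$
\begin{aligned}
\xi\doteq{}&4\left(l_{11}+\tfrac{l_{12}}d-l_{13}\right)-\tfrac\nu{12}I-\left(\tfrac{11}{24}+\tfrac{17\epsilon}{72}\right)I^2\\
&+\left[\tfrac\nu6B+\left(\tfrac23-\tfrac\epsilon2\right)l_3+(6-2\epsilon)\left(l_{11}+\tfrac{l_{12}}d\right)-(4-2\epsilon)l_{13}\right]I .
\end{aligned}\tag{11}
$$
By Eq. (4), the two-loop logarithms of Eq. (9) are $\frac{17}8L^2-(14l_1^r+8l_2^r+3l_3^r+\frac{49}{12}\kappa)L$. This is the known result for the pion mass [13,17].

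### 2.4 Trace form factor in terms of the scalar form factor

The trace $\theta(t)$ is the linear response to $g_{\mu\nu}=e^{2\sigma}\delta_{\mu\nu}$, with $\partial^2\sigma=t\sigma$. The scalar form factor $F_S(t)$ is the response to a local change of $M^2$, so that $F_S(0)=\partial M_\pi^2/\partial M^2$.

Put $f=e^{\nu\sigma}$ and define new fields by $fU=(f-\rho,\vec\phi\,)$. Up to field-independent terms, the leading action density becomes
$$
\tfrac12(\partial\phi)^2+\tfrac12(\partial\rho)^2+fm^2\rho,\qquad m^2=e^{2\sigma}+\frac{\partial^2f}f=1+\tau\sigma,\qquad \tau=2+\nu t .
$$
The change of $m^2$ produces $\tau F_S$. The change of $f$ at fixed $\phi$ and $m^2$ produces $\nu\sigma O$, with
$$
O=-\frac{\rho K\rho}{1-\rho}=-2{\cal V}_4-4{\cal V}_6+t\left[\tfrac18(\phi^2)^2+\tfrac5{48}(\phi^2)^3\right]+\dots\tag{12}
$$
In the last form, derivatives have been moved onto $\sigma$. Since $O$ starts with four fields, the difficult two-loop vertex graph occurs only inside $F_S$.

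In the $O(p^4)$ Lagrangian we may use the leading equation of motion, because this changes only the $O(p^6)$ polynomial. We need two of its consequences,
$$
(\partial U)^2=(t-2)\rho+O,\qquad \partial_\mu\partial_\nu(\partial^\mu U\cdot\partial^\nu U)=t\left[\tfrac12(\partial U)^2+\rho\right].
$$
The first equates the variation at fixed $U$, which is $\nu(\partial U)^2+d\rho$, with $\tau\rho+\nu O$. The second is energy-momentum conservation.

We insert $R_{\mu\nu}=-(d-2)\partial_\mu\partial_\nu\sigma-\delta_{\mu\nu}\partial^2\sigma$ in Eq. (3), and subtract the $l_3$ and $l_4$ terms already contained in $\tau F_S$. The result is
$$
\theta\doteq\tau F_S-4(1+\nu t)\,l_3\langle\tfrac12\phi^2\rangle+X\langle\rho\rangle+(\nu+\hat l\,t)\langle O\rangle+(d-t)BI,\tag{13}
$$
$$
X=t\left[-\tau l_4+8(d-1)l_{13}+4(d-1)(t-2)l_{11}+(dt-4)l_{12}\right],\qquad \hat l=4(d-1)l_{11}+d\,l_{12}.
$$
The last term of Eq. (13) is the tadpole of the rescaled $l_{1,2}$ vertices. It consists of $-d(t/2-1)BI$ from their overall factor and $\nu tBI$ from the derivatives of $\sigma$.

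At one loop, with $\lambda=\frac32t-1$, the matrix elements are
$$
\langle\rho\rangle=1+(t-\tfrac12)J+\tfrac12I,\quad \langle\tfrac12\phi^2\rangle=\langle\rho\rangle-\tfrac52I,\quad F_S=\langle\rho\rangle+l_4t+4l_3,\quad \langle O\rangle=\lambda I .
$$
At the next order, $\langle O\rangle$ receives four contributions:
$$
\begin{array}{ll}
\text{double tadpole:}&\left(\tfrac{95}8t+\tfrac{15}2\right)I^2,\\[2pt]
\text{dressed tadpole and external legs:}&\left[\lambda(\nu\delta-2I)+4\delta\right]I,\\[2pt]
\text{tadpole followed by rescattering:}&\lambda\left[(t-\tfrac12)J-I\right]I-(3t-1)I^2,\\[2pt]
\text{two sunsets:}&4W+\tfrac23S-8I^2+t\left(\tfrac23S-W-3I^2\right).
\end{array}
$$
In the third line, the tadpole turns $O$ into the operator $I(\frac12\lambda\phi^2-\phi K\phi)$.

In the fourth line, the quartic vertex of $O$ has $-(V_i+\tilde V_i)$ in place of $V_i$. With external momenta $p$ and $p'$, we have $V_1=(p-k_1)^2+1$ and $\tilde V_1=(p'+k_1)^2+1$. Projecting $k_1$ on $p$ gives $\tilde V_1\to V_1+\frac t2(K_1-1-V_1)$ and $\sum_i\tilde V_i\to\sum_i V_i-t$. The sunset integrals of $V_1$ and $K_1V_1$ are $I^2-S/3$ and $-I^2$. Together with the reduction leading to Eq. (6), these give the stated expression.

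The function $J(t)$ cancels in the ratio to $F_S$, and the table gives
$$
\frac{\langle O\rangle}{F_S}\doteq\lambda I+\left[-\tfrac{15}2-\tfrac{59\epsilon}6+\left(\tfrac{27}8+\tfrac{19\epsilon}{24}\right)t\right]I^2+\left[8l_3-2(1+\epsilon)\lambda l_3-\lambda t\,l_4\right]I .\tag{14}
$$
Hence $\Pi(t)=\theta(t)/F_S(t)$ is a cubic polynomial at this order. The absence of a cut is expected from Watson's theorem [18], and Eqs. (13) and (14) now determine the coefficients. Their $O(p^6)$ parts are
$$
t:\ \left(\tfrac{27}8-\tfrac{31\epsilon}{12}\right)I^2+\left[(7-10\epsilon)l_3-B-(\hat l-\nu l_4)\right]I,\qquad t^2:\ \tfrac32(\hat l-\nu l_4)I,\qquad t^3:\ \text{const}.\tag{15}
$$
The combination $\hat l-\nu l_4$ is finite. The constant term equals $2M_\pi^2/F_S(0)$ as computed from Eq. (9), so the Ward identity $\theta(0)=2M_\pi^2$ is satisfied.

## 3. Determination of gravitational form factors and radii for the pion

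From here on, $l_i$ stands for $l_i^r$.

### 3.1 Mass form factor

At two loops, $\Theta_2$ has only the two-pion cut and needs three subtractions. Its discontinuity is fixed by the isoscalar D wave of the one-loop $\pi\pi$ amplitude. We follow the dispersive method of Ref. [12].

Put $s=t/M_\pi^2$, $w=s-4$, $v=\sqrt{1-4/s}$ and $\bar l=\bar l_1+4\bar l_2=[6(l_1+2l_2)-5L]/\kappa$. In units of $x^2$, the part of the isoscalar amplitude of Ref. [14] that contains a D wave is
$$
\tfrac\kappa6\left(\bar l-\tfrac{14}3\right)w^2\cos^2\vartheta+\tfrac16\left[q(y)\bar J(-y)+(\cos\vartheta\to-\cos\vartheta)\right].
$$
Here $y=w(1-\cos\vartheta)/2$, $q(y)=10y^2+(24-2w)y+5-8w$, and
$$
\bar J(-y)=\kappa\left[2-\sqrt{1+4/y}\;\Lambda(y)\right],\qquad \Lambda(y)=2\,{\rm arsinh}(\sqrt y/2).
$$
Unitarity gives ${\rm Im}\,\Theta_2=x^2vf_D/(32\pi)$, where
$$
f_D=\frac\kappa{45}\left(\bar l-\tfrac{14}3\right)w^2+\frac1{3w^3}\int_0^wdy\,(6y^2-6wy+w^2)\,q(y)\bar J(-y).
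$$
The integral reduces to $E_n=\int_0^wdy\,y^n\Lambda(y)/\sqrt{y(y+4)}$. With $\Lambda=\Lambda(w)$, these satisfy
$$
E_0=\tfrac12\Lambda^2,\qquad (n+1)E_{n+1}=\frac{w^{n+1}\Lambda}v-\frac{w^{n+1}}{n+1}-(4n+2)E_n .
$$
We obtain $f_D=\kappa\,(f_0-f_1\Lambda/v+f_2\Lambda^2)$, with
$$
f_0=\frac{(\bar l+3)w^2}{45}-\frac{19w}{18}+\frac{17}2+\frac3w-\frac{60}{w^2},
$$
$$
f_1=\frac{w^4-2w^3+60w^2+72w-540}{9w^2},\qquad f_2=\frac{6w^3+23w^2-6w-180}{3w^3}.
$$
At threshold $f_D\to\kappa(\bar l-\frac{53}8)w^2/45$, which reproduces the D-wave scattering length of Ref. [14].

We now use $H=\ln\frac{v-1}{v+1}$, as in two-loop $\pi\pi$ scattering [19]. Above the cut, $H=i\pi-\Lambda$. The function
$$
\Psi(s)=\frac12\left[f_0\,vH+\frac{f_1}2H^2+\frac{f_2}3\,vH(H^2+\pi^2)-\frac{10}w-\frac{10\pi^2}{w^2}+\frac{4\pi^2}{3w}\right]\tag{16}
$$
therefore has ${\rm Im}\,\Psi=\pi vf_D/(2\kappa)$. Its last three terms remove the poles at $w=0$, so it is analytic in the cut plane. Let $\bar\Psi$ be $\Psi$ minus its Taylor polynomial of degree two at $s=0$. Then
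$$
\boxed{\ \Theta_2(t)=1+h_1t+h_2t^2+\kappa^2x^2\,\bar\Psi(t/M_\pi^2)\ }\tag{17}
$$
with
$$
F^2h_1=-2l_{12}+x\left[-\tfrac5{18}L^2+\left(\tfrac23(l_1+2l_2)-\tfrac{19}{108}\kappa\right)L+r_1\right],\tag{18}
$$
$$
F^4h_2=\tfrac1{36}L^2-\left(\tfrac1{15}(l_1+2l_2)-\tfrac{37}{270}\kappa\right)L+r_2 .\tag{19}
$$

Equation (18) follows from Eqs. (4), (5) and (10). Equation (19) follows because $\Theta_2$ has a finite chiral limit at fixed $t<0$. Indeed, with $\ell=\ln(-s)$, Eq. (16) gives at large $-s$
$$
\bar\Psi=s^2\left[\frac{\ell^2}{36}-\frac{(\bar l+3)\ell}{90}+\frac{23\,\bar l}{675}+\text{const}\right]+s\left[-\frac{5\ell^2}{18}+\Big(\frac{\bar l}9+\frac34\Big)\ell-\frac{5\,\bar l}{27}+\text{const}\right]+O(\ell^3).
$$
Both $\ell$ and $\bar l$ contain $\ln M^2$, and $h_2$ must cancel the resulting logarithms in the first bracket.

The second bracket provides an independent check. Its mass logarithms cancel those of Eq. (18) exactly, including the coefficient $19/108$. This is the cancellation expected from hard-pion factorization [20] for a chirally invariant operator.

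### 3.2 Mechanical form factor and D-term

Equations (2) and (13) give
$$
\boxed{\ \Theta_1(t)=\frac2{3t}\left[\Pi(t)F_S(t)-\left(2M_\pi^2-\tfrac t2\right)\Theta_2(t)\right]\ }\tag{20}
$$
Here $F_S$ is the closed two-loop expression in Eqs. (3.6)–(3.12) of Ref. [13], normalized to one at tree level. Applying Eq. (4) to Eq. (15), we obtain the coefficients of $\Pi=\sum_{n=0}^3\Pi_nt^n$:
$$
\begin{aligned}
\Pi_0&=2M_\pi^2/F_S(0),\\
\Pi_1&=1+x\left(\tfrac32L+q_1\right)+x^2\left[\tfrac{27}8L^2-\left(14l_1+8l_2-7l_3+q_2-\tfrac72\kappa\right)L+r_3\right],\\
F^2\Pi_2&=q_2+x\left(\tfrac32q_2L+r_4\right),\qquad F^4\Pi_3=r_5 .
\end{aligned}\tag{21}
$$
The one-loop constants are
$$
q_1=24(l_{13}-l_{11})-4l_{12}-4l_3-2l_4+\tfrac{13}6\kappa,\qquad q_2=12l_{11}+4l_{12}-l_4-\tfrac13\kappa .
$$

The D-term follows directly from Eqs. (4), (5) and (9)–(11):
$$
\begin{aligned}
\Theta_1(0)={}&1+x\left[\tfrac13(L+\kappa)-16(l_{11}-l_{13})\right]\\
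&+x^2\left[\tfrac{43}{18}L^2-\left(\tfrac{32}3l_1+8l_2+\tfrac83l_3+24l_{11}+4l_{12}-16l_{13}+\tfrac{215}{54}\kappa\right)L+\text{const}\right].
\end{aligned}\tag{22}
$$
The first line is the two-flavor form of the result of Ref. [8]. The second line is new.

To expand Eq. (20), we write $F_S(t)/F_S(0)=1+\frac16\langle r^2\rangle_St+c_St^2+\dots$. In terms of $M$ and $F$, Eqs. (3.14) and (3.15) of Ref. [13] read
$$
\begin{aligned}
\tfrac16F^2\langle r^2\rangle_S&=l_4-L-\tfrac{13}{12}\kappa+x\left[-\tfrac{65}{18}L^2+\left(\tfrac{62}3l_1+\tfrac{34}3l_2-\tfrac{431}{216}\kappa\right)L+\text{const}\right],\\
2M_\pi^2F^2c_S&=\tfrac{19}{60}\kappa+x\left[\tfrac{43}{18}L^2-\left(\tfrac{22}3l_1+\tfrac{14}3l_2+2l_4-\tfrac{1345}{216}\kappa\right)L+\text{const}\right].
\end{aligned}\tag{23}
$$

There are now two routes to $\theta'(0)$. The first uses Eqs. (2), (18) and (22), which come from curved space. The second uses Eqs. (21) and (23), which come from the Weyl identity and the published scalar radius. Both give the same logarithms at order $x^2$,
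$$
\tfrac{109}{36}L^2-\left(\tfrac{44}3l_1+\tfrac{28}3l_2+4l_3+36l_{11}+8l_{12}-24l_{13}+\tfrac{683}{108}\kappa\right)L .
$$

The next Taylor coefficient of Eq. (20) is the slope that determines the mechanical radius:
$$
\begin{aligned}
F^2\Theta_1'(0)={}&8l_{11}+2l_{12}-\tfrac23L-\tfrac{11}{15}\kappa\\
&+x\left[-\tfrac{47}{18}L^2+\left(\tfrac{46}5l_1+\tfrac{76}{15}l_2+36l_{11}+\tfrac{28}3l_{12}-16l_{13}-\tfrac{421}{270}\kappa\right)L+\text{const}\right].
\end{aligned}\tag{24}
$$
The constants in Eqs. (22) and (24) are not additional parameters. They are fixed by Eq. (20) in terms of the $r_i$ and the constants of $F_S$.

### 3.3 Quark and gluon parts

The GDA moment involves the traceless isoscalar quark operator. At leading chiral order, this operator is a constant $u_0$ times the traceless part of $T^{\mu\nu}$ [10,11]. After we subtract $u_0T^{\mu\nu}$ in full, the remainder starts at $O(p^4)$ and is needed only to one loop.

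Up to the equation of motion, the remainder contains six operators. Four correspond to the two-pion vertices $P^\mu P^\nu$ and $\Delta^\mu\Delta^\nu$ times $t$ or $M^2$:
$$
(\chi\cdot U)\,\partial^\mu U\cdot\partial^\nu U,\qquad \partial^2(\partial^\mu U\cdot\partial^\nu U),\qquad \partial^\mu\partial^\nu(\partial U)^2,\qquad \partial^\mu\partial^\nu(\chi\cdot U).
$$
The other two start with four pions. They are $(\partial U)^2\,\partial^\mu U\cdot\partial^\nu U$ and $(\partial^\mu U\cdot\partial_\alpha U)(\partial^\nu U\cdot\partial^\alpha U)$.

The first two operators give $M^2\Theta_i$ and $t\,\Theta_i$. The first and the last two also give a tadpole proportional to $M^4L$, with the tree-level tensor structure. The third and fourth contribute only to $\Theta_1$, through the matrix elements of Sec. 2.4. Thus
$$
\begin{aligned}
\Theta_{2,q}&=(u_0+u_1M^2+u_2t)\,\Theta_2+u_3M^2xL+Q_2,\\
\Theta_{1,q}&=(u_0+u_1M^2+u_2t)\,\Theta_1+u_3M^2xL+(u_4t+u_5M^2)F_S+u_4\left(\tfrac32t-M^2\right)xL+Q_1 .
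\end{aligned}\tag{25}
$$
The $u_i$ are mass-independent constants, and $Q_{1,2}$ are homogeneous quadratic polynomials in $t$ and $M^2$. The gluon part has the same form.

It follows that the momentum fraction $\Theta_{2,q}(0)$ has no double logarithm at order $M^4$. It also follows that the quark, gluon and total mass radii have identical chiral logarithms at this order, given by Eq. (18).

### 3.4 Gravitational radii

To indicate the size of the new terms, we take $M=139.6$ MeV, $F=92.1$ MeV and $\mu=770$ MeV. The double logarithms alone contribute $+0.006$ to $\Theta_1(0)$, $-0.008\ {\rm fm}^2$ to $\langle r^2\rangle_{\rm mass}$, and $-0.08\ {\rm fm}^2$ to $6\Theta_1'(0)$. The first is comparable to the error of the one-loop value $\Theta_1(0)=0.97\pm0.01$ [5]. The other two are about 6% of the tensor-dominance value $6/m_{f_2}^2=0.144\ {\rm fm}^2$ and 20% of the one-loop logarithm in $6\Theta_1'(0)$, respectively.

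Equation (20) also relates the two radii to the scalar radius. With $\bar\Pi_n=\Pi_nF_S(0)$, its first two Taylor coefficients give
$$
\begin{aligned}
\bar\Pi_1&=\tfrac12\left[3\Theta_1(0)-1\right]+\tfrac13M_\pi^2\left(\langle r^2\rangle_{\rm mass}-\langle r^2\rangle_S\right),\\
\Theta_1(0)\langle r^2\rangle_{\rm mech}&=\tfrac23\bar\Pi_1\langle r^2\rangle_S+\tfrac13\langle r^2\rangle_{\rm mass}+8M_\pi^2(c_S-h_2)+4\bar\Pi_2 .
\end{aligned}\tag{26}
$$
The only quantity left is $\bar\Pi_2$. By Eq. (21), it has no logarithm at its leading order and no double logarithm at the next.

As an illustration, we insert $\langle r^2\rangle_S=0.60\ {\rm fm}^2$ and $c_S=10.6\ {\rm GeV}^{-4}$ [13,18], $\Theta_1(0)=0.97$, and tensor dominance for $h_1$ and $h_2$. This gives
$$
\langle r^2\rangle_{\rm mech}\simeq\left[0.48+0.12\,(4\pi F)^2\bar\Pi_2\right]{\rm fm}^2 .
$$
A coupling of natural size, $(4\pi F)^2|\bar\Pi_2|\le1$, corresponds to a radius of 0.60–0.77 fm. If the quark and total radii are identified, the value of Ref. [1] requires $(4\pi F)^2\bar\Pi_2\simeq14$–$16$, while the revised value of Ref. [2] requires about 2. These numbers are estimates resting on the stated inputs and assumptions. They are not a fit or a bound.

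## 4. Summary

We have extended the chiral representation of the pion gravitational form factors from one loop to two. The form factors are given by Eqs. (16)–(21), and their quark and gluon parts by Eq. (25). The mass radius, the D-term and the mechanical radius follow from Eqs. (18), (22) and (24), with every chiral logarithm at this order determined. The calculation reproduces the two-loop pion mass, the trace Ward identity and the D-wave scattering length. The logarithms of the mass radius and of the D-term agree between independent derivations.

The five new couplings remain to be fixed by data. The results provide two-loop matching conditions for dispersive analyses, the quark-mass dependence needed for lattice calculations, and the threshold form of the second GDA moment for future two-photon measurements.
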